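\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ex}{\mathbb E}

\title{Sharp polynomial decay for the Becker-D\"oring equations\\ up to the critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which solutions of the Becker-D\"oring equations approach equilibrium in polynomially weighted $\ell^1$ norms. If the mass is subcritical and the coagulation coefficients grow like $i^\alpha$ with $\alpha<1$, a perturbation with $1+k$ moments decays like $t^{-(k-m)/(1-\alpha)}$ in the norm with $1+m$ moments. This holds for all $0\le m\le k$ and for data of any size, and the exponent is optimal. For the standard coefficients we also find the optimal rates at the critical mass, where a non-linear effect changes the exponent for small $k$. The proofs combine moment estimates for a birth-death process, a Volterra equation with positive resolvent, and entropy dissipation.
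\end{abstract}

\noindent{\bf Keywords:} Coagulation-fragmentation equations, optimal decay rates, critical mass, Volterra equations.

\noindent{\bf AMS Mathematics Subject Classification:} Primary: 34A35, 34D05. Secondary: 45D05, 60J27, 82C05.

\section{Introduction}

The subject of this paper is the Becker-D\"oring system
\begin{equation}\label{BD}
\frac{d}{dt}c_i=J_{i-1}-J_i\quad(i\ge2),\qquad
\frac{d}{dt}c_1=-J_1-\sum_{i=1}^\infty J_i,
\end{equation}
with fluxes
\[
J_i=a_ic_1c_i-b_{i+1}c_{i+1}.
\]
Here $c_i(t)\ge0$ is the concentration of clusters of $i$ particles, and the positive numbers $a_i$ and $b_i$ govern the rates at which such a cluster absorbs and emits a monomer. The model goes back to \cite{BD} and is a basic description of nucleation; see the survey \cite{HY}. Its solutions conserve the mass $\varrho=\sum_i ic_i$. A standard choice of coefficients \cite{Penrose} is
\begin{equation}\label{Model}
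a_i=i^\alpha,\qquad b_i=a_i\Bigl(z_s+\frac{q}{i^\gamma}\Bigr),\qquad
\alpha\in[0,1],\quad\gamma\in(0,1),\quad z_s,q>0.
\end{equation}

The equilibria are parametrized by their monomer concentration $z$, through
\begin{equation}\label{DB}
Q_1=z,\qquad b_{i+1}Q_{i+1}=za_iQ_i .
\end{equation}
Their mass is finite for $z<z_s$ and infinite for $z>z_s$. Its value $\varrho_s\in(0,\infty]$ at $z=z_s$ is the \emph{critical mass}. Given a solution of mass $\varrho\le\varrho_s$, we let $Q$ be the equilibrium of the same mass and write
\[
u=c-Q,\qquad \|u\|_p=\sum_i i^p|u_i| .
\]
Ball, Carr and Penrose \cite{BCP}, with extensions in \cite{BC,Slemrod}, proved that $\|u(t)\|_1\to0$. For $\varrho>\varrho_s$ no equilibrium has the right mass, so convergence in these norms is impossible.

Rates of convergence have been studied for $\varrho<\varrho_s$. For data with an exponential moment, Jabin and Niethammer \cite{JN} obtained a stretched exponential rate, and Ca\~nizo and Lods \cite{CL} an exponential one. Polynomial moments were treated by Murray and Pego \cite{MP}, whose $X_p$ norm of $h=u/Q$ is our $\|u\|_p$. They proved that
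\begin{equation}\label{MPbound}
\|u(t)\|_{1+m}\le C(1+t)^{-(k-m-1)}\|u(0)\|_{1+k},
\end{equation}
provided that $m>0$, $k>m+2$ and $\|u(0)\|_{1+k}$ is small. For the linearized equation they obtained the exponent $k-m$. In \cite{MP2} they asked whether \eqref{MPbound} is optimal. They showed there, for the linearized equation with $a_i\sim i^\alpha$ and $0<\alpha<1$, that the longest lifetime of a perturbation supported on sizes below $N$ lies between multiples of $N^{1-\alpha}$ and $N$.

Large data were treated by Ca\~nizo, Einav and Lods \cite{CEL} by means of the relative entropy
\[
H(c|Q)=\sum_i\Bigl(c_i\log\frac{c_i}{Q_i}-c_i+Q_i\Bigr).
\]
For $a_i$ of order $i^\alpha$ they proved that $H$ decays exponentially if $\alpha=1$, and that $H=O(t^{-k/(1-\alpha)})$ for data with $1+k$ moments if $\alpha<1$. The latter result uses uniform moment bounds, which are established in \cite{CEL2} for $k\ge\max\{\alpha,1-\alpha\}$. Through the Csisz\'ar-Kullback inequality it gives decay of $\sum_i|u_i|$ with the exponent $k/(2(1-\alpha))$. The optimality of the entropy rate is left as a question in the arXiv version of \cite{CEL}. The critical case $\varrho=\varrho_s$ is listed as open in \cite[Section 2.2.2]{HY}, and we know of no later rate for it.

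We obtain optimal rates in both cases, with no smallness condition. The precise hypotheses are in Section \ref{Sec:Assumptions}, and they are all satisfied by \eqref{Model}. They involve an exponent $\alpha\in[0,1]$ with $a_i\ge C_1i^\alpha$ and, in the critical case only, an exponent $\gamma$ playing the same role as in \eqref{Model}. We set
\begin{equation}\label{beta}
\beta=\begin{cases}1-\alpha&\text{if }\varrho<\varrho_s,\\ 1-\alpha+\gamma&\text{if }\varrho=\varrho_s.\end{cases}
\end{equation}

\begin{theorem}\label{Thm:Decay}
Assume \eqref{A1}--\eqref{A2}, and let $\varrho\in(0,\varrho_s]$ be finite. If $\varrho=\varrho_s$, assume also \eqref{A3}. Let $0\le m\le k$. If $\beta>0$, then every solution of mass $\varrho$ satisfies
\begin{equation}\label{MainBound}
\|u(t)\|_{1+m}\le C(1+t)^{-(k-m)/\beta}\|u(0)\|_{1+k}\qquad\text{for all }t\ge0.
\end{equation}
If $\beta=0$, then $\|u(t)\|_{1+k}\le Ce^{-\lambda t}\|u(0)\|_{1+k}$. The positive constants $C$ and $\lambda$ depend only on $k$, $m$, $\varrho$ and the coefficients.
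\end{theorem}

The hypotheses of \cite{MP} are exactly the case $\alpha=0$, $\varrho<\varrho_s$. Thus \eqref{MPbound} always holds with exponent $k-m$, for all $0\le m\le k$ and all data, and the exponent improves further when $a_i$ grows. The case $m=k$ gives stability in every norm $\|\cdot\|_p$ with $p\ge1$. In particular, moments of every order are propagated uniformly in time, even at the critical mass.

The next theorem identifies the worst possible decay, up to a constant factor, for every time and every size of the data.

\begin{theorem}\label{Thm:Sharp}
In the setting of Theorem \ref{Thm:Decay}, let $\beta>0$ and $0\le m<k$. For $E>0$ and $t\ge0$, let $D(E,t)$ be the supremum of $\|u(t)\|_{1+m}$ over all solutions of mass $\varrho$ with $\|u(0)\|_{1+k}\le E$, and let
\[
\ell(E,t)=\max\bigl\{1,\ E^{1/k},\ t^{1/\beta},\ (Et)^{1/(1-\alpha+k)}\bigr\}.
\]
Then $D(E,t)\le CE\,\ell(E,t)^{-(k-m)}$. If \eqref{A4} holds, then also $D(E,t)\ge C^{-1}E\,\ell(E,t)^{-(k-m)}$. The constant $C$ is independent of $E$ and $t$.
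\end{theorem}

Letting $E\to0$ shows that, under \eqref{A4}, the function of $t$ in \eqref{MainBound} cannot be improved. For fixed $E$ and large $t$, the last entry of $\ell$ has strictly larger order than the others precisely when $\varrho=\varrho_s$ and $k<\gamma$. The same exponents describe every individual solution with a power-law tail. We write $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{theorem}\label{Thm:Tails}
In the setting of Theorem \ref{Thm:Decay}, assume \eqref{A4} and $\alpha<1$. Let $0\le m<k$, and let $c$ be a solution of mass $\varrho$ with $\sum_{i\ge N}ic_i(0)\asymp N^{-k}$ as $N\to\infty$. Then
\[
\|u(t)\|_{1+m}\asymp t^{-(k-m)/\min\{\beta,\,1-\alpha+k\}}\qquad\text{as }t\to\infty.
\]
If $\varrho<\varrho_s$, then also $H(c(t)|Q)\asymp t^{-k/(1-\alpha)}$.
\end{theorem}

The last assertion shows that the entropy exponent of \cite{CEL} is optimal, and that the mass norm decays like $H$ itself and not like $\sqrt H$. As an example, take \eqref{Model} with $\alpha=\gamma=1/3$. The mass norm then decays like $t^{-3k/2}$ below the critical mass. At the critical mass it decays like $t^{-k}$ if $k\ge1/3$, and like $t^{-3k/(2+3k)}$ if $k<1/3$.

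The exponents can be guessed from the transport picture of \cite{MP2}. A cluster of size $N$ shrinks at the mean speed $(b_N-za_N)+(z-c_1)a_N$. The first term alone gives it a lifetime of order $N^\beta$. But if large clusters hold a mass $N^{-k}$, that mass is missing from the small ones, and $z-c_1$ should be of order $N^{-k}$. The second term then gives a lifetime of order $N^{1-\alpha+k}$. Our main a priori estimate makes this depletion of monomers rigorous: there are $\sigma,\Lambda>0$ such that every solution of mass $\varrho$ satisfies
\begin{equation}\label{Key}
\int_0^\infty\bigl(c_1(t)-z+\sigma\|u(t)\|_1\bigr)_+\,dt\le\Lambda .
\end{equation}

In Section \ref{Sec:Linear} we regard $c_1$ as given, estimate the resulting linear evolution, and reduce the coupling to a scalar Volterra equation. Positivity of its resolvent takes the place of the spectral gap used in \cite{CL,MP}, and this is what allows $\varrho=\varrho_s$. Section \ref{Sec:Decay} derives \eqref{Key} and the upper bounds from two non-linear estimates, which are proved in Section \ref{Sec:Stability}. As in \cite{CL}, we use entropy far from equilibrium and perturbation theory close to it. The lower bounds are in Section \ref{Sec:Lower}.

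\subsection{Assumptions and Preliminaries}\label{Sec:Assumptions}

We always assume that, for some $\alpha\in[0,1]$ and positive constants $C_1,C_2$,
\begin{gather}
C_1i^\alpha\le a_i\le C_2i\qquad\text{for all }i\ge1,\label{A1}\\
\lim_{i\to\infty}\frac{a_{i+1}}{a_i}=1,\qquad \lim_{i\to\infty}\frac{b_i}{a_i}=z_s\in(0,\infty).\label{A2}
\end{gather}
When $\varrho=\varrho_s$ we assume in addition that, for some $\gamma\in(0,1)$ and $C_3>0$,
\begin{equation}\label{A3}
b_i-z_sa_i\ge C_3a_ii^{-\gamma}\qquad\text{for all large }i.
\end{equation}
For the lower bounds, and only there, we need the reverse inequalities
\begin{equation}\label{A4}
a_i\le C_4i^\alpha,\qquad |b_i-za_i|\le C_4i^{1-\beta}\qquad\text{for all }i\ge2.
\end{equation}
If $\varrho<\varrho_s$, the second of these follows from the first. We do not treat the critical mass in the borderline case $\gamma=1$ of \eqref{Model}, where $Q$ has only finitely many moments.

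Put $v_i=b_i-za_i$. If $\varrho<\varrho_s$, then $v_i/a_i\to z_s-z>0$. Hence in both cases of \eqref{beta},
\begin{equation}\label{Drift}
v_i\ge C^{-1}i^{1-\beta}\ \text{ for large }i,\qquad b_i/i=o(v_i),\qquad 1-\alpha\le\beta<2-\alpha.
\end{equation}
Since $Q_{i+1}/Q_i\to z/z_s$, we have $Q_i\ge e^{-Ci}$, and $Q$ decays exponentially if $\varrho<\varrho_s$. If $\varrho=\varrho_s$, then \eqref{A3} and the identity $a_iQ_i=a_{i-1}Q_{i-1}\,za_i/b_i$ give $Q_i\le C\exp(-i^{1-\gamma}/C)$. In either case all moments of $Q$ are finite.

\begin{definition}
A solution is a sequence of continuous functions $c_i:[0,\infty)\to[0,\infty)$, with $\|c(t)\|_1$ locally bounded, which satisfies \eqref{BD} in time-integrated form.
\end{definition}

By \cite[Section 2]{BCP}, a solution exists for all non-negative data of finite mass, and every solution conserves mass. We do not need uniqueness. By Scheff\'e's lemma, solutions are continuous in the norm $\|\cdot\|_1$.

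From now on all solutions have the fixed mass $\varrho$, so that $c_1,z\in[0,\varrho]$ and $\|u\|_1\le2\varrho$. Constants $C$ may depend on $\varrho$, on the coefficients and on the exponents in the statement at hand. Unless we say otherwise, they do not depend on the solution. We write $x_\pm=\max\{\pm x,0\}$ and $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$.

\section{Linear Estimates for a Given Monomer Concentration}\label{Sec:Linear}

Let $y:[0,\infty)\to[0,\varrho]$ be continuous. Consider the birth-death process $X_t$ on $\{1,2,\dots\}$ which jumps from $j\ge2$ to $j+1$ at rate $y(t)a_j$ and to $j-1$ at rate $b_j$, and which is absorbed at $1$. Its generator and the transposed operator are given, for $j\ge2$, by
\begin{align*}
(A_y\phi)_j&=ya_j(\phi_{j+1}-\phi_j)-b_j(\phi_j-\phi_{j-1}),\\
(A_y^*x)_j&=ya_{j-1}x_{j-1}\one_{j\ge3}+b_{j+1}x_{j+1}-(ya_j+b_j)x_j,
\end{align*}
and $(A_y\phi)_1=0$. The process is dominated by a pure birth process with linear rates. It therefore does not explode, its moments are locally bounded, and Dynkin's formula
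\[
\frac{d}{dt}\Ex\,\phi(X_t)=\Ex\,(A_{y(t)}\phi)(X_t)
\]
holds for all $\phi$ of polynomial growth. Let $P_{ij}(s,t)$ be the probability that $X_t=j$ given $X_s=i$. For real $p$ we set
\[
\Phi^p_i(s,t)=\sum_{j\ge2}j^pP_{ij}(s,t).
\]
Thus $\Phi^1_i(s,t)$ is the expectation of $\iota(X_t)$, where $\iota_j=j\one_{j\ge2}$. We first record Duhamel's formula.

\begin{lemma}\label{Lem:Duhamel}
Let $x(t)$ and $F(t)$ be sequences indexed by $j\ge2$, with continuous components and locally bounded in $\|\cdot\|_1$. If $\frac{d}{dt}x=A^*_{y(t)}x+F$ componentwise for $t\ge s$, then
\[
x_j(t)=\sum_{i\ge2}x_i(s)P_{ij}(s,t)+\int_s^t\sum_{i\ge2}F_i(r)P_{ij}(r,t)\,dr .
\]
\end{lemma}

\begin{proof}
The right side is locally bounded in $\|\cdot\|_1$, because $\Phi_i^1(r,t)\le ie^{C(t-r)}$. By the forward Kolmogorov equation it solves the same problem as $x$. The difference $w$ of the two sides solves the homogeneous equation with $w(s)=0$, and so
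\[
\sum_{j=2}^N|w_j(t)|\le\int_s^tb_{N+1}|w_{N+1}(r)|\,dr .
\]
As $b_j\le Cj$, the right side tends to zero as $N\to\infty$ by dominated convergence.
\end{proof}

\subsection{Decay of moments}

The following weights play the role of those in the dissipation estimates of \cite{MP}. They are modified at small sizes so that the inequality holds for every $j\ge2$.

\begin{lemma}\label{Lem:Weights}
For each $p\ge1$ there is a sequence $W$ with $W_1=0$ whose increments satisfy $d_j:=W_{j+1}-W_j\asymp j^{p-1}$ for $j\ge1$, and such that
\[
-(A_zW)_j\ge C^{-1}j^{p-1}\bigl(j^{1-\beta}+|v_j|\bigr)\qquad\text{for all }j\ge2 .
\]
In particular $W_j\asymp j^p$ for $j\ge2$.
\end{lemma}

\begin{proof}
Put $d_j=j^{p-1}$ for $j\ge N$. If $N$ is large, then by \eqref{Drift} we have for $j>N$
\[
-(A_zW)_j=b_jd_{j-1}-za_jd_j\ge j^{p-1}\bigl(v_j-Cb_j/j\bigr)\ge\tfrac12j^{p-1}v_j,
\]
and $v_j\ge C^{-1}j^{1-\beta}$. Define the remaining increments by $b_jd_{j-1}=za_jd_j+1$ for $j=N,N-1,\dots,2$. They are positive, and $-(A_zW)_j=1$ for these finitely many $j$.
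\end{proof}

We pass from these inequalities to decay by trading moments for powers of time, a familiar device in the theory of Markov processes (see, e.g., \cite{FR}).

\begin{proposition}\label{Prop:Moments}
Let $\omega\ge0$ be continuous, and suppose that $\int_s^t(y-z+\omega)_+\,dr\le\Lambda$. Then for $p\ge1$, $n\ge0$ and $i\ge2$,
\begin{gather}
\Phi_i^p(s,t)\le Ci^p\Bigl(1+\frac{t-s}{i^\beta}+\frac1{i^{1-\alpha}}\int_s^t\omega\,dr\Bigr)^{-n},\label{MomentDecay}\\
\int_s^t|\partial_r\Phi^1_i(s,r)|\,dr\le Ci.\label{Variation}
\end{gather}
The constants depend on $y$, $\omega$, $s$ and $t$ only through $\Lambda$.
\end{proposition}

\begin{proof}
Put $g=(y-z+\omega)_+$, so that $y-z\le g-\omega$. By Lemma \ref{Lem:Weights} and \eqref{A1}, for $j\ge2$,
\[
(A_yW)_j=(A_zW)_j+(y-z)a_jd_j\le-C^{-1}\bigl(j^{p-\beta}+\omega j^{p-1+\alpha}\bigr)+CgW_j .
\]
Abbreviate $\Phi^p(r)=\Phi^p_i(s,r)$. Dynkin's formula and Gronwall's inequality give, for $s\le t_1\le t_2\le t$,
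\begin{equation}\label{Dissipation}
\Phi^p(t_2)+\int_{t_1}^{t_2}\bigl(\Phi^{p-\beta}+\omega\,\Phi^{p-1+\alpha}\bigr)\,dr\le C\Phi^p(t_1).
\end{equation}
In particular $\Phi^p(t_2)\le C\Phi^p(r)$ for $s\le r\le t_2$. Using this together with \eqref{Dissipation} for the exponents $p+\beta$ and $p+1-\alpha$, we find
\[
(t_2-t_1)\Phi^p(t_2)\le C\Phi^{p+\beta}(t_1),\qquad
\Bigl(\int_{t_1}^{t_2}\omega\,dr\Bigr)\Phi^p(t_2)\le C\Phi^{p+1-\alpha}(t_1).
\]
We may assume that $n$ is a positive integer. Iterate the first inequality over $n$ subintervals of $[s,t]$ of equal length, and the second over $n$ subintervals on which $\omega$ has equal integrals. This yields
\[
(t-s)^n\Phi^p(t)\le Ci^{p+n\beta},\qquad\Bigl(\int_s^t\omega\,dr\Bigr)^n\Phi^p(t)\le Ci^{p+n(1-\alpha)} .
\]
Since also $\Phi^p(t)\le Ci^p$, we obtain \eqref{MomentDecay}.

For \eqref{Variation}, take $W$ with $p=1$. As $(A_y\iota)_j=-v_j-b_2\one_{j=2}+(y-z)a_j$, we have
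\[
|(A_y\iota)_j|\le C\bigl(-(A_zW)_j+|y-z|a_jd_j\bigr)=C\bigl(-(A_yW)_j+2(y-z)_+a_jd_j\bigr).
\]
Taking expectations and integrating, we bound the left side of \eqref{Variation} by $CW_i+C\int_s^tg\,\Phi^1\,dr\le Ci$.
\end{proof}

\subsection{A Volterra equation for the monomers}

Fix $n\ge0$ and put
\[
\kappa(t)=(1+t)^{-n-3},\qquad\text{so that}\qquad\kappa*\kappa\le C\kappa,\quad\int_0^\infty(1+t)^{n+1}\kappa(t)\,dt<\infty .
\]
For $i\ge2$ we define
\[
f_i(y)=a_{i-1}Q_{i-1}-a_iQ_i+a_1y\one_{i=2},\qquad
K(s,t)=\sum_{i\ge2}f_i(y(s))\,\Phi^1_i(s,t).
\]
Let $\nu=(n+3)\beta$. If $\int_s^t(y-z)_+\,dr\le\Lambda$, then \eqref{MomentDecay} and the rapid decay of $Q$ give, for $p\ge1$,
\begin{equation}\label{SourceDecay}
\Phi_i^p(s,t)\le Ci^{p+\nu}\kappa(t-s),\qquad\sum_{i\ge2}|f_i(y(s))|\,\Phi^p_i(s,t)\le C\kappa(t-s).
\end{equation}

Now let $c$ be a solution and take $y=c_1$. By \eqref{DB} we have $J_i=a_ic_1u_i-b_{i+1}u_{i+1}+a_iQ_iu_1$. Hence $(u_j)_{j\ge2}$ solves $\frac d{dt}u=A^*_{c_1}u+u_1f(c_1)$, and Lemma \ref{Lem:Duhamel} gives
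\begin{equation}\label{Rep}
u_j(t)=\sum_{i\ge2}u_i(0)P_{ij}(0,t)+\int_0^tu_1(s)\sum_{i\ge2}f_i(c_1(s))P_{ij}(s,t)\,ds,\qquad j\ge2.
\end{equation}
Multiply by $j$, sum, and use the mass constraint $\sum_{j\ge2}ju_j=-u_1$. The result is the Volterra equation
\begin{equation}\label{Volterra}
u_1(t)+\int_0^tK(s,t)u_1(s)\,ds=-M(t),\qquad M(t):=\sum_{i\ge2}u_i(0)\Phi_i^1(0,t).
\end{equation}
Moreover, as long as $\int_0^t(u_1)_+\,ds\le\Lambda$, we get from \eqref{SourceDecay} and \eqref{Rep} that
\begin{equation}\label{NormBound}
\|u(t)\|_p\le|u_1(t)|+\sum_{i\ge2}|u_i(0)|\Phi^p_i(0,t)+C(\kappa*|u_1|)(t).
\end{equation}

In the constant case $y\equiv z$ we write $\bar\Phi_i(t)=\Phi^1_i(0,t)$ and $K_0(t)=K(0,t)$. Note that $|K_0|\le C\kappa$.

\begin{lemma}\label{Lem:Kernel}
For every $y$ we have $K\ge0$. If $|y-z|\le\eta$ on $[s,t]$ and $\int_s^t(y-z)_+\,dr\le1$, then
\[
|K(s,t)-K_0(t-s)|\le C\eta\,\kappa(t-s).
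\]
\end{lemma}

\begin{proof}
Two independent copies of $X$ cannot cross without meeting. Letting them move together after they meet shows that $\Phi^1_i$ is non-decreasing in $i$. Since $\Phi^1_1=0$, summation by parts gives
\[
K(s,t)=a_1y(s)\Phi^1_2(s,t)+\sum_{i\ge1}a_iQ_i\bigl(\Phi^1_{i+1}(s,t)-\Phi^1_i(s,t)\bigr)\ge0 .
\]

Next apply Lemma \ref{Lem:Duhamel}, with the constant concentration $z$, to $x_j(r)=P_{ij}(s,r)$ and $F=(A_y^*-A_z^*)x$. Taking the first moment, we obtain
\[
\Phi^1_i(s,t)-\bar\Phi_i(t-s)=\int_s^t(y(r)-z)\sum_{j\ge2}P_{ij}(s,r)\,a_j\,(\bar\Phi_{j+1}-\bar\Phi_j)(t-r)\,dr .
\]
By \eqref{SourceDecay}, the absolute value of the right side is at most
\[
C\eta\int_s^t\Phi_i^{2+\nu}(s,r)\kappa(t-r)\,dr\le C\eta\,i^{2+2\nu}\kappa(t-s).
\]
We sum against $|f_i(y(s))|$ and note that $f_i(y)-f_i(z)=a_1(y-z)\one_{i=2}$. This proves the lemma.
\end{proof}

Let $R$ be the resolvent of $K_0$, that is, the continuous solution of $R+K_0*R=K_0$. The equation $x+K_0*x=F$ is then equivalent to $x=F-R*F$.

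\begin{lemma}\label{Lem:Resolvent}
We have $0\le R\le K_0\le C\kappa$ and $\int_0^\infty R\,dt<1$.
\end{lemma}

\begin{proof}
Let $y\equiv z$. By \eqref{DB}, the substochastic matrices $P(t)=(P_{ij}(0,t))_{i,j\ge2}$ satisfy $Q_iP_{ij}=Q_jP_{ji}$. They therefore form a strongly continuous semigroup of self-adjoint contractions for the inner product $\langle\phi,\psi\rangle=\sum_{i\ge2}Q_i\phi_i\psi_i$. By the spectral theorem, $\langle\iota,P(t)\iota\rangle$ is the Laplace transform of a positive measure on $[0,\infty)$. Again by \eqref{DB},
\[
Q_i(A_z\iota)_i=Q_i(za_i-b_i-b_2\one_{i=2})=-zf_i(z),
\]
and so
\[
-\frac d{dt}\langle\iota,P(t)\iota\rangle=-\langle P(t)\iota,A_z\iota\rangle=zK_0(t).
\]
Thus $K_0$ is also the Laplace transform of a positive measure. We have $K_0(0)>0$ by the formula for $K$ in the previous proof, and $K_0\in C^1[0,\infty)$ by Dynkin's formula. Hence $K_0$ is positive and log-convex, so that $\chi=-K_0'/K_0$ is continuous and non-increasing.

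It is classical that such kernels have positive resolvents \cite{Miller,GLS}; we include the short argument. We have $R(0)=K_0(0)>0$. As long as $R\ge0$ on $[0,t]$,
\begin{align*}
R'(t)+K_0(0)R(t)&=-\chi(t)K_0(t)+\int_0^t\chi(t-s)K_0(t-s)R(s)\,ds\\
&\ge-\chi(t)(K_0-K_0*R)(t)=-\chi(t)R(t).
\end{align*}
Therefore $R$ never reaches zero, and $R=K_0-K_0*R\le K_0$. Integrating the resolvent equation gives $\int R=\int K_0\big/\bigl(1+\int K_0\bigr)<1$.
\end{proof}

\section{Global Polynomial Decay Estimates}\label{Sec:Decay}

In this section we prove Theorem \ref{Thm:Decay} and the upper bound in Theorem \ref{Thm:Sharp}. We need two non-linear estimates, whose proofs are deferred to Section \ref{Sec:Stability}. The first requires smallness in the mass norm only.

\begin{proposition}\label{Prop:Near}
Given $n\ge0$, there are $\delta,\eta>0$ such that every solution with $\|u(0)\|_1\le\delta$ satisfies
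\begin{gather}
|u_1|\le|M|+C\kappa*|M|\qquad\text{on }[0,\infty),\label{Near1}\\
\int_0^\infty\bigl(u_1+\eta\|u\|_1\bigr)_+\,dt\le1.\label{Near2}
\end{gather}
\end{proposition}

\begin{proposition}\label{Prop:Far}
Given $\delta>0$, there are $\e,L>0$ such that, for every solution, the set
\[
\{t\ge0:\ \|u(t)\|_1>\delta\ \text{ and }\ u_1(t)>-\e\}
\]
has measure at most $L$.
\end{proposition}

\begin{corollary}\label{Cor:Key}
There are $\sigma,\Lambda>0$ such that every solution satisfies \eqref{Key}.
\end{corollary}

\begin{proof}
Take $\delta,\eta$ from Proposition \ref{Prop:Near} with $n=0$, and then $\e,L$ from Proposition \ref{Prop:Far}. Put $\sigma=\min\{\eta,\e/(2\varrho)\}$ and
\begin{equation}\label{Tstar}
T_*=\inf\{t\ge0:\|u(t)\|_1\le\delta\}\in[0,\infty].
\end{equation}
The integrand in \eqref{Key} is at most $\varrho+\e$, and on $[0,T_*)$ it vanishes outside a set of measure at most $L$. If $T_*<\infty$, the integral over $[T_*,\infty)$ is at most $1$, by \eqref{Near2} for the solution $c(T_*+\cdot)$.
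\end{proof}

It follows that the estimates of Section \ref{Sec:Linear} apply to every solution, on every time interval and with uniform constants, if we take $y=c_1$ and $\omega=\sigma\|u\|_1$. We set
\[
S(t)=\int_0^t\|u(s)\|_1\,ds .
\]
All of our upper bounds follow from the next theorem.

\begin{theorem}\label{Thm:Weighted}
For $p\ge1$ and $n\ge0$, every solution satisfies
\[
\|u(t)\|_p\le C\Theta_p(t),\qquad\text{where}\quad
\Theta_p(t)=\sum_{i\ge1}i^p|u_i(0)|\Bigl(1+\frac t{i^\beta}+\frac{S(t)}{i^{1-\alpha}}\Bigr)^{-n}.
\]
\end{theorem}

\begin{proof}
1. Since $0\le S'\le2\varrho$, we have
\begin{equation}\label{Slow}
\Theta_1(s)\le C(1+t-s)^n\Theta_1(t)\quad\text{for }s\le t,\qquad\text{and hence}\qquad\kappa*\Theta_1\le C\Theta_1 .
\end{equation}
By \eqref{MomentDecay}, $\sum_{i\ge2}|u_i(0)|\Phi_i^p(0,t)\le C\Theta_p(t)$. In particular $|M|\le C\Theta_1$. In view of \eqref{NormBound}, \eqref{Slow} and $\Theta_1\le\Theta_p$, it suffices to prove that
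\begin{equation}\label{Goal}
|u_1(t)|\le C\Theta_1(t).
\end{equation}
Take $\delta$ from Proposition \ref{Prop:Near} for the present $n$, take $\e,L$ from Proposition \ref{Prop:Far}, and define $T_*$ by \eqref{Tstar}.

2. Let $t<T_*$. As $|u_1|\le\varrho$, it is enough to bound $\Theta_1(t)$ from below. Because $0\le K(s,r)\le C\kappa(r-s)$, equation \eqref{Volterra} gives
\[
M\ge(u_1)_--(u_1)_+-C\kappa*(u_1)_+ .
\]
For $0<\tau\le t$, Proposition \ref{Prop:Far} and \eqref{Key} therefore imply
\[
\int_{t-\tau}^tM(r)\,dr\ge\e(\tau-L)-C\Lambda .
\]
Fix $\tau$, independently of the solution, so that the right side equals $1$. If $t\ge\tau$, then $|M|\le C\Theta_1$ and \eqref{Slow} give $1\le C\Theta_1(t)$. If $t<\tau$, we use that $T_*>0$ to write $\delta<\|u(0)\|_1=\Theta_1(0)\le C\Theta_1(t)$. This proves \eqref{Goal} on $[0,T_*)$.

3. Let $t\ge T_*$. Equation \eqref{Volterra} for the solution restarted at time $T_*$ reads
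\[
u_1(t)+\int_{T_*}^tK(s,t)u_1(s)\,ds=-M_*(t),\qquad M_*(t)=\sum_{i\ge2}u_i(T_*)\Phi^1_i(T_*,t).
\]
Comparing with \eqref{Volterra}, and then using step 2 and \eqref{Slow}, we find
\[
|M_*(t)|=\Bigl|M(t)+\int_0^{T_*}K(s,t)u_1(s)\,ds\Bigr|\le C\Theta_1(t).
\]
Since $\|u(T_*)\|_1\le\delta$, we may apply \eqref{Near1} to the restarted solution. It gives
\[
|u_1(t)|\le|M_*(t)|+C\int_{T_*}^t\kappa(t-s)|M_*(s)|\,ds\le C\Theta_1(t),
\]
which completes the proof.
\end{proof}

\begin{remark}
If $u(0)$ is supported on sizes $i\le N$, the theorem gives $\|u(t)\|_1\le C(1+t/N^\beta)^{-n}\|u(0)\|_1$. For subcritical mass the lifetime of such a perturbation is thus $O(N^{1-\alpha})$, which is the order of the lower bound found for the linearized equation in \cite{MP2}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm:Decay}]
If $\beta>0$, apply Theorem \ref{Thm:Weighted} with $p=1+m$ and $n=(k-m)/\beta$, and use $1+t/i^\beta\ge(1+t)/i^\beta$.

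If $\beta=0$, take $p=1+k$ and $n=1$ to get $\|u(t)\|_{1+k}\le C(1+t)^{-1}\|u(0)\|_{1+k}$. The constant is the same for all solutions, so the norm is at least halved over every time interval of length $2C$. Exponential decay follows.
\end{proof}

The case $m=k=0$ shows that $\|u(t)\|_1\le C\|u(s)\|_1$ for $s\le t$. Consequently
\begin{equation}\label{Sbounds}
C^{-1}t\,\|u(t)\|_1\le S(t)\le Ct\,\|u(0)\|_1 .
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{Thm:Sharp}]
Let $\|u(0)\|_{1+k}\le E$ and put $x(t)=\|u(t)\|_1$. By H\"older's inequality and Theorem \ref{Thm:Decay},
\[
\|u(t)\|_{1+m}\le x^{1-m/k}\|u(t)\|_{1+k}^{m/k}\le Cx^{1-m/k}E^{m/k}.
\]
So it suffices to show that $x\le CE\ell^{-k}$. The bounds $x\le2\varrho$ and $x\le CE(1+t)^{-k/\beta}$ account for the first three entries of $\ell$. It remains to prove, when $t$ and $x(t)$ are positive, that
\begin{equation}\label{Nonlinear}
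x(t)\le CE\,(Et)^{-k/(1-\alpha+k)} .
\end{equation}

If $\alpha<1$, we use Theorem \ref{Thm:Weighted} with $p=1$ and $n=k/(1-\alpha)$. Together with \eqref{Sbounds} it gives $x\le CES^{-n}\le CE(tx)^{-n}$, which is equivalent to \eqref{Nonlinear}.

If $\alpha=1$, then \eqref{Nonlinear} says that $tx(t)\le C$. Apply Theorem \ref{Thm:Weighted} with $p=n=1$, and \eqref{Sbounds}, to the solution restarted at time $t/2$. This gives $x(t)\le Cx(t/2)/(tx(t))$. Hence the finite number $B=\sup_{t\le T}tx(t)$ satisfies $B^2\le2CB$, for every $T$.
\end{proof}

\begin{remark}
The last argument uses no moment beyond the mass. Thus for $\alpha=1$ every solution of critical mass obeys the same bound $\|u(t)\|_1\le C/t$.
\end{remark}

\section{Stability Bounds in the Mass Norm}\label{Sec:Stability}

We now prove Propositions \ref{Prop:Near} and \ref{Prop:Far}. Nothing from Section \ref{Sec:Decay} is used.

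\subsection{Non-linear estimates near equilibrium}

In general $u_1$ is not integrable in time, so the proof of \eqref{Near2} has to use signs. The negative part of $u(0)$ is bounded by $Q$, and its effect dies out quickly. The positive part may have a heavy tail, but by Lemma \ref{Lem:Resolvent} it lowers $c_1$, up to an integrable error.

\begin{proof}[Proof of Proposition \ref{Prop:Near}]
Let $0<\delta<\eta<1/2$, with both numbers to be chosen. Let $T\in(0,\infty]$ be the supremum of the times $t$ for which
\[
|u_1|\le\eta\ \text{ on }[0,t]\qquad\text{and}\qquad\int_0^t(u_1)_+\,ds\le1 .
\]
We work on $[0,T)$, where Section \ref{Sec:Linear} applies with $\Lambda=1$ and $\omega=0$. The constants $C$ below do not depend on $\delta$, $\eta$ or $T$.

1. By \eqref{Volterra} and Lemma \ref{Lem:Kernel}, we have $u_1+K_0*u_1=-M+e$ with $|e|\le C\eta\,\kappa*|u_1|$. Hence $u_1=-M+R*M+e-R*e$, and by Lemma \ref{Lem:Resolvent},
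\[
|u_1+M-R*M|\le C\eta\,\kappa*|u_1| .
\]
Convolution with $\kappa$ gives $\kappa*|u_1|\le C\kappa*|M|+C\eta\,\kappa*|u_1|$. For small $\eta$ we conclude that
\begin{equation}\label{Resolved}
\kappa*|u_1|\le C\kappa*|M|,\qquad|u_1+M-R*M|\le C\eta\,\kappa*|M| .
\end{equation}
In particular \eqref{Near1} holds on $[0,T)$.

2. Write $M=M^+-M^-$, where $M^\pm(t)=\sum_{i\ge2}(u_i(0))_\pm\Phi^1_i(0,t)\ge0$. By Proposition \ref{Prop:Moments},
\begin{equation}\label{Mplus}
M^\pm\le C\delta,\qquad\int_0^T|(M^+)'|\,dt\le C\delta .
\end{equation}
Since $c_i(0)\ge0$, we have $(u_i(0))_-\le Q_i$. Using \eqref{MomentDecay} with exponent $2$, and then the Cauchy-Schwarz inequality, we get
\begin{equation}\label{Mminus}
\int_0^TM^-\,dt\le C\sum_ii^{1+\beta}(u_i(0))_-\le C\|u(0)\|_1^{1/2}\|Q\|_{1+2\beta}^{1/2}\le C\delta^{1/2}.
\end{equation}

3. By \eqref{NormBound} and step 1, $\|u\|_1\le2(M^++M^-)+C\kappa*(M^++M^-)$. Combining this with \eqref{Resolved} yields
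\begin{equation}\label{Signed}
u_1+\eta\|u\|_1\le-(1-2\eta)M^++\tilde R*M^++C(M^-+\kappa*M^-),\qquad\tilde R:=R+C\eta\kappa .
\end{equation}
By Lemma \ref{Lem:Resolvent} we have $0\le\tilde R\le C\kappa$, and we can fix $\eta$ so small that $\int_0^\infty\tilde R\,dt\le1-2\eta$. The sum of the first two terms on the right of \eqref{Signed} is then at most
\[
\int_0^t\tilde R(r)\bigl(M^+(t-r)-M^+(t)\bigr)\,dr\le\int_0^t\tilde R(r)\int_{t-r}^t|(M^+)'(s)|\,ds\,dr .
\]
By Fubini's theorem and \eqref{Mplus}, the integral of the last expression over $t\in[0,T)$ is at most $C\delta\int_0^\infty r\tilde R(r)\,dr\le C\delta$. Together with \eqref{Mminus} this shows that
\[
\int_0^T\bigl(u_1+\eta\|u\|_1\bigr)_+\,dt\le C\delta^{1/2}.
\]
Also $|u_1|\le C\delta$ on $[0,T)$, by \eqref{Near1} and \eqref{Mplus}. Choose $\delta$ so that $C\delta^{1/2}\le1/2$ and $C\delta\le\eta/2$. Then $T=\infty$ by continuity, and the proposition follows.
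\end{proof}

\subsection{Non-linear estimates far from equilibrium}

The idea that entropy dissipation limits the time during which $c_1$ is too large is due to Jabin and Niethammer \cite{JN}; see also \cite{CEL}. We use the following consequence of the entropy inequality of \cite{BCP}. We give a proof which covers every solution and allows coefficients of linear growth.

\begin{lemma}\label{Lem:Entropy}
Every solution satisfies $\int_0^\infty\sum_iJ_i^2\,dt\le C$.
\end{lemma}

\begin{proof}
We have $c_1'\ge-Cc_1+b_2c_2$, and $c_i'\ge-Cic_i+a_{i-1}c_1c_{i-1}+b_{i+1}c_{i+1}$ for $i\ge2$. Positivity of one component thus spreads down to $c_1$ and then up to all the others, so that $c_i(t)>0$ for all $i$ and all $t>0$.

Put $\psi_i=\log(c_i/Q_i)$ and $H_N=\sum_{i\le N}(c_i\psi_i-c_i+Q_i)$. Since $c_i\le\varrho$ and $Q_i\ge e^{-Ci}$, we have $\psi_i\le Ci$. Hence $0\le H_N\le C$. From \eqref{BD},
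\[
\frac d{dt}H_N=-\sum_{i<N}J_i\log\frac{a_ic_1c_i}{b_{i+1}c_{i+1}}-J_N\psi_N-\psi_1\sum_{i\ge N}J_i .
\]
Both $a_ic_1c_i$ and $b_{i+1}c_{i+1}$ are at most $C$, so the $i$th term of the first sum is at least $J_i^2/C$. Furthermore,
\[
-J_N\psi_N\le b_{N+1}c_{N+1}(\psi_N)_++a_Nc_1c_N(\psi_N)_-\le CN^2c_{N+1}+CNQ_N .
\]
Now integrate over an interval $[t_1,t_2]\subset(0,\infty)$. There $\psi_1$ is bounded, so the integral of $\psi_1\sum_{i\ge N}J_i$ tends to zero by dominated convergence. As $\sum_NN\int_{t_1}^{t_2}c_{N+1}\,dt<\infty$, we have $N^2\int_{t_1}^{t_2}c_{N+1}\,dt\to0$ along a subsequence. In the limit we obtain $\int_{t_1}^{t_2}\sum_iJ_i^2\,dt\le C$, with $C$ independent of $t_1$ and $t_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Far}]
We claim that, for some $\e>0$, every non-negative sequence $c$ of mass $\varrho$ with $\|c-Q\|_1>\delta$ and $c_1>z-\e$ satisfies $\sum_iJ_i^2>\e$. The proposition then follows from Lemma \ref{Lem:Entropy}, with $L=C/\e$.

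Suppose the claim is false, and take counterexamples with $\e\to0$. A subsequence converges componentwise to some $c^*$. All fluxes of $c^*$ vanish and $c_1^*\ge z$, so $c_i^*\ge Q_i$ for every $i$. By Fatou's lemma the mass of $c^*$ is at most $\varrho$, and therefore $c^*=Q$. No mass is lost in the limit, so by Scheff\'e's lemma the convergence holds in $\|\cdot\|_1$. This contradicts $\|c-Q\|_1>\delta$.
\end{proof}

\section{Lower Bounds}\label{Sec:Lower}

In this section we assume \eqref{A4} and take $y=c_1$. The quantity which governs decay in Theorem \ref{Thm:Weighted} also governs the survival of large clusters.

\begin{lemma}\label{Lem:Survival}
There is $\e_0>0$ such that, for every solution and every $i\ge4$,
\[
\frac t{i^\beta}+\frac{S(t)}{i^{1-\alpha}}\le\e_0\qquad\text{implies}\qquad\sum_{j\ge i/2}P_{ij}(0,t)\ge\frac12 .
\]
\end{lemma}

\begin{proof}
Start $X$ from $i$ at time $0$, and let $\tau$ be the first time at which $|X_\tau-i|\ge i/2$. Put $\phi_j=(j-i)^2$. For $|j-i|<i/2$, assumption \eqref{A4} and the inequality $\alpha<2-\beta$ give
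\[
(A_{c_1}\phi)_j=2(j-i)(u_1a_j-v_j)+c_1a_j+b_j\le C\bigl(i^{2-\beta}+|u_1|\,i^{1+\alpha}\bigr).
\]
Dynkin's formula for the stopped process then yields
\[
\frac{i^2}4\,\mathbb P(\tau\le t)\le\Ex\,\phi(X_{t\wedge\tau})\le Ci^2\Bigl(\frac t{i^\beta}+\frac{S(t)}{i^{1-\alpha}}\Bigr).
\]
It remains to take $\e_0=1/(8C)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm:Sharp}]
Fix $E$ and $t$. Let $N=\lceil B\ell(E,t)\rceil$, where $B\ge4$ is a large constant independent of $E$ and $t$. Put
\[
\mu=\theta EN^{-k},\qquad\theta=\min\bigl\{\varrho,\ (1+\|Q\|_{1+k}/\varrho)^{-1}\bigr\}.
\]
Since $N^k\ge E$, we have $\mu\le\varrho$. Consider a solution with the non-negative initial data
\[
c_i(0)=\Bigl(1-\frac\mu\varrho\Bigr)Q_i+\frac\mu N\one_{i=N}.
\]
It has mass $\varrho$, and it satisfies $\|u(0)\|_{1+k}\le E$ and $\|u(0)\|_1\le2\mu$. By Theorem \ref{Thm:Decay}, $|u_1|\le\|u\|_1\le C\mu$ at all times. The definition of $\ell$ now gives, for large $B$,
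\[
\frac t{N^\beta}+\frac{S(t)}{N^{1-\alpha}}\le\frac t{N^\beta}+\frac{CEt}{N^{1-\alpha+k}}\le B^{-\beta}+CB^{-(1-\alpha+k)}\le\e_0 .
\]
By \eqref{Rep} and \eqref{SourceDecay}, we have $u_j(t)=(\mu/N)P_{Nj}(0,t)+w_j$ for $j\ge2$, where $\|w\|_{2+m}\le C\mu$. Lemma \ref{Lem:Survival} therefore implies
\[
\|u(t)\|_{1+m}\ge\sum_{j\ge N/2}j^{1+m}u_j(t)\ge\frac\mu{2N}\Bigl(\frac N2\Bigr)^{1+m}-\frac{C\mu}N\ge2^{-3-m}\,\theta E N^{m-k},
\]
again for large $B$. As $N\le2B\ell(E,t)$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Tails}]
In this proof constants may depend on the initial data. Put
\[
N=N(t)=\max\bigl\{1,\ t^{1/\beta},\ S(t)^{1/(1-\alpha)}\bigr\}.
\]

1. Since $\beta\ge1-\alpha$, we have $1+t/i^\beta+S(t)/i^{1-\alpha}\ge\max\{1,(N/i)^{1-\alpha}\}$. Apply Theorem \ref{Thm:Weighted} with $n=(k+1)/(1-\alpha)$, and sum over the blocks $2^l\le i<2^{l+1}$. For all $t\ge0$ this gives
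\begin{equation}\label{TailUpper}
\|u(t)\|_{1+m}\le C\sum_{l\ge0}2^{l(m-k)}\min\bigl\{1,(2^l/N)^{k+1}\bigr\}\le CN^{m-k}.
\end{equation}

2. The sequence $(c_j)_{j\ge2}$ solves $\frac d{dt}c=A_{c_1}^*c+F$ with $F_j=a_1c_1^2\one_{j=2}\ge0$. Hence $c_j(t)\ge\sum_{i\ge2}c_i(0)P_{ij}(0,t)$ by Lemma \ref{Lem:Duhamel}. If $B\ge4$ is a large constant, Lemma \ref{Lem:Survival} applies to all $i\ge BN$, and so
\begin{equation}\label{TailLower}
\sum_{j\ge N}jc_j(t)\ge\frac14\sum_{i\ge BN}ic_i(0)\ge C^{-1}N^{-k}.
\end{equation}
Now $N(t)\to\infty$, and $Q$ decays faster than any power. Thus $\sum_{j\ge N}j|u_j(t)|\ge C^{-1}N^{-k}$ for large $t$. With \eqref{TailUpper}, this shows that $\|u(t)\|_{1+m}\asymp N^{m-k}$, and likewise $\|u(t)\|_1\asymp N^{-k}$, as $t\to\infty$.

3. We next determine $N$. By \eqref{TailUpper} with $m=0$ we have $S^{k/(1-\alpha)}S'\le C$, whence $S^{1/(1-\alpha)}\le Ct^{1/(1-\alpha+k)}$. Conversely, \eqref{Sbounds} and step 2 give $N^{1-\alpha}\ge S\ge C^{-1}tN^{-k}$ for large $t$. Therefore
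\[
N(t)\asymp\max\bigl\{t^{1/\beta},\ t^{1/(1-\alpha+k)}\bigr\},
\]
which proves the first assertion.

4. Finally let $\varrho<\varrho_s$, so that $N\asymp t^{1/(1-\alpha)}$. Write $H=\sum_jQ_j\varphi(c_j/Q_j)$ with $\varphi(r)=r\log r-r+1\ge0$. Since $\varphi(r)\le|r-1|(1+(\log r)_+)$ and $\log(c_j/Q_j)\le Cj$, we have $H\le C\|u\|_1\le CN^{-k}$.

For the reverse bound, choose $\theta>0$ so that $Q_je^{\theta j}$ decays exponentially. Young's inequality $\varphi(r)\ge sr-e^s$, with $s=\theta j$, gives
\[
H\ge\theta\sum_{j\ge N}jc_j-\sum_{j\ge N}Q_je^{\theta j}.
\]
By \eqref{TailLower}, this is at least $C^{-1}N^{-k}$ for large $t$.
\end{proof}

\end{document}
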